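# Maximal eventually different families and stability

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every countable superstable structure without the finite cover property carries a Borel maximal eventually different family satisfying Łoś's theorem for the cofinite filter. Superstability is not needed for existence in $ZF+DC$, while no unstable structure carries an analytic such family.

*Mathematics Subject Classification: 03E15, 03E25, 03C45.*

## Introduction

Some maximal families of reals can be written down explicitly, while others, with very similar definitions, cannot. Mathias [Ma] showed that no infinite mad family is analytic. For maximal eventually different (MED) families, Horowitz and Shelah found the opposite:

**Theorem [HwSh:1089]:** $ZF$ proves that some MED family is Borel.

Schrittesser later obtained a closed one (see [Sc]). On the other side stand Hausdorff's pantachies, the maximal chains under eventual domination:

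**Theorem [Ka]:** In Solovay's model, no pantachy is definable from reals and ordinals.

In [HwSh:1093, Problem 3], Horowitz and Shelah ask for combinatorial, descriptive set theoretic or model theoretic properties that would account, on a large class of examples, for the difference between mad and MED families. Here we study a large class containing the MED problem, and find that stability controls it.

In a MED family, equality between two members is eventually decided. In a pantachy, the order is. We shall fix a countable structure $\mathfrak A$ and ask for a MED family of sequences in $\mathfrak A$ on which *every first order formula* is eventually decided. Such a family is an $\aleph_1$-saturated elementary extension of $\mathfrak A$ in which Łoś's theorem holds with no ultrafilter.

We construct a Borel family of this kind when $\mathfrak A$ is superstable without the finite cover property. This covers all uncountably categorical theories, and the theorem of [HwSh:1089] is the case of a pure set. Without superstability, the construction still works in $ZF+DC$. If $\mathfrak A$ is unstable, there is no analytic family, and consistently with $ZF+DC$ there is none at all. For $\aleph_0$-categorical structures, stability is therefore the exact dividing line for existence without choice.

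The classification is not complete. We do not decide the case of stable theories with the finite cover property, nor whether the family can be Borel when the theory is not superstable. We also do not solve the problem of [HwSh:1093] as stated for Borel graphs.

Catching each function on a private infinite set, these sets being almost disjoint, is the idea of [HwSh:1089]. The difficulty here is that changing one sequence forces changes in continuum many others that depend on it. To organize them we use a variant of Shelah's stable systems [Sh, XII.2], built from Lachlan's locally atomic models [La]; see [BaLa] for the use of such systems in constructing models of size continuum. The negative results are in the spirit of [Ka] and of the Harrington–Shelah theorem that Borel linear orders have no $\omega_1$-chains [HaSh].

## The proof

Throughout, $\mathfrak A$ is a structure with universe $\omega$ in a countable language, and $T=Th(\mathfrak A)$. We assume that the language has a constant for each element, which affects none of the hypotheses below. "Almost all" means all but finitely many, and nfcp means that the finite cover property fails.

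**Definition 1:** $\mathcal F\subseteq\omega^\omega$ is a *Łoś family* for $\mathfrak A$ if for every formula $\varphi$ and tuple $\bar f$ from $\mathcal F$, the set $\{n:\mathfrak A\models\varphi(\bar f(n))\}$ is finite or cofinite. A *Łoś MED family* is a Łoś family whose members are pairwise eventually different, and such that every $g\in\omega^\omega$ agrees infinitely often with a member.

**Theorem 2:** a. If $T$ is superstable and nfcp, then $\mathfrak A$ has a Borel Łoś MED family.

b. ($ZF+DC$) If $T$ is nfcp, then $\mathfrak A$ has a Łoś MED family.

c. If $T$ is unstable, then $\mathfrak A$ has no analytic Łoś MED family.

d. After the Lévy collapse of a Mahlo cardinal to $\omega_1$, no unstable countable structure has a Łoś MED family in $L(\mathbb R)$.

**Corollary 3:** a. A countably infinite homogeneous structure in a finite relational language has a Borel Łoś MED family iff it is stable.

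b. In the $L(\mathbb R)$ of Theorem 2(d), a countably infinite $\aleph_0$-categorical structure has a Łoś MED family iff it is stable.

c. If $F$ is a countable algebraically closed field, then the ring $F^\omega/\mathrm{fin}$ has a maximal subfield whose preimage in $F^\omega$ is Borel.

**Proof:** Stable $\aleph_0$-categorical theories are nfcp, by [Sh, II.4.4]. Stable theories with quantifier elimination in a finite relational language are $\aleph_0$-categorical and $\omega$-stable. This gives (a) and (b).

For (c), the family of Theorem 2(a) is closed under the field operations modulo finite, by Claim 4 below. If $g$ lies outside the resulting field, then $g-f$ is a nonzero zero divisor for some member $f$. $\square$

We begin with the negative half of the theorem.

**Claim 4:** Let $\mathcal F$ be a Łoś MED family.

a. Giving each formula its eventual truth value makes $\mathcal F$ an $\aleph_1$-saturated elementary extension of $\mathfrak A$.

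b. If $T$ is unstable, there are a formula $\varphi$ and tuples $\bar x_\alpha\in\mathcal F^k$ $(\alpha<\omega_1)$ such that $\varphi(\bar x_\alpha(n),\bar x_\beta(n))$ is eventually true when $\alpha<\beta$ and eventually false when $\alpha>\beta$.

**Proof:** Suppose that each finite conjunction of the formulas $\varphi_l(x,\bar f_l(n))$ $(l<\omega)$ has a solution for almost all $n$. Let $g(n)$ solve the longest solvable initial segment of length at most $n$, and let $f\in\mathcal F$ agree with $g$ infinitely often. Each $\varphi_l(f(n),\bar f_l(n))$ holds infinitely often, hence eventually. So eventual truth commutes with $\exists$, and countable types are realized. This proves (a).

Every model of size $\aleph_1$ embeds elementarily into an $\aleph_1$-saturated one, so the order property gives (b). $\square$

**Proof of Theorem 2(c):** Let $\pi:\omega^\omega\to\mathcal F^k$ be a continuous surjection, and choose $z_\alpha$ with $\pi(z_\alpha)=\bar x_\alpha$. Let $K$ be the closed set of condensation points of $(z_\alpha)$. Every open set meeting $K$ contains $z_\alpha\in K$ for uncountably many $\alpha$.

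For each $m$, the pairs $(z,z')\in K^2$ for which $\varphi(\pi(z)(n),\pi(z')(n))$ is true for all $n\ge m$ form a closed set, and likewise with "false". These sets cover $K^2$. By the Baire category theorem, one of them contains a nonempty relatively open rectangle. But that rectangle contains pairs $(z_\alpha,z_\beta)$ with $\alpha<\beta$ and with $\alpha>\beta$, a contradiction. $\square$

**Proof of Theorem 2(d):** Let $G$ be generic for $Coll(\omega,<\kappa)$, where $\kappa$ is Mahlo, and suppose that $\mathcal F$ is a counterexample. Enlarging the ground model, we may assume that $\mathcal F$ is definable from ordinals and ground model parameters. By homogeneity, the trivial condition forces that it is a Łoś MED family. Fix a name for a sequence as in Claim 4(b).

Choose $N\prec H(\theta)$ containing this name, with $N\cap V_\kappa=V_\alpha$ and $\alpha$ inaccessible. Let $V'=V[G\restriction\alpha]$. Then $(\bar x_\beta:\beta<\alpha)\in V'$, every real of $V'$ is in $N[G]$, and $N[G]\cap\kappa=\alpha$. By elementarity, the following is forced over $V'$: a closed set coded in $V'$ which contains $\bar x_\alpha$ contains $\bar x_\beta$ for cofinally many $\beta<\alpha$.

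Over $V'$, the tuple $\bar x_\alpha$ has a name $\dot x$ for a forcing $Q=Coll(\omega,[\alpha,\gamma))$ with $\gamma<\kappa$. For $q\in Q$, let $K_q$ be the set of sequences each of whose initial segments is forced to be an initial segment of $\dot x$ by some extension of $q$. This set is closed, and $q$ forces $\dot x\in K_q$. So $K_q$ contains $\bar x_\beta$ for cofinally many $\beta<\alpha$.

Hence for any $q_0,q_1$, the set $K_{q_0}\times K_{q_1}$ contains pairs $(\bar x_\beta,\bar x_{\beta'})$ in both orders. It follows that if $H_0\times H_1\in V[G]$ is $Q^2$-generic over $V'$, then $\varphi(\dot x[H_0](n),\dot x[H_1](n))$ is true infinitely often and false infinitely often. By the factor lemma and homogeneity, both $\dot x[H_0]$ and $\dot x[H_1]$ belong to $\mathcal F^k$, a contradiction. $\square$

From now on $T$ is nfcp, and in particular stable. We collect what we need from stability theory.

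**Definition and fact 5:** a. For every finite set $\Delta$ of formulas there is $k$ such that a set of instances of formulas of $\Delta$ and their negations is consistent whenever its subsets of size at most $k$ are [Sh, II.4].

b. A sequence $(b_k:k<\omega)$ is *convergent* if for every $\varphi(x,\bar y)$ there is $m$ such that for all $\bar y$, either at most $m$ of the $b_k$ satisfy $\varphi(x,\bar y)$ or at most $m$ fail to. Then $\lim_k\varphi(b_k,\bar y)$ is the majority value among $b_0,\dots,b_{2m'}$, for any $m'\ge m$. These limits define a complete type over any set, the *average*.

Every sequence has a convergent subsequence, by Ramsey's theorem and [Sh, II.2.20]. So every type over a countable model is the average of a convergent sequence from that model. The two iterated limits along two convergent sequences agree, since otherwise $T$ has the order property.

c. For every countable set $A$ there is a countable model $M\supseteq A$ which is *locally atomic* over $A$ [La]. This means that for every $\bar c$ from $M$ and every $\varphi(\bar x,\bar y)$, some $\psi(\bar x,\bar d)\in tp(\bar c/A)$ *decides* $\varphi(\bar x,\bar y)$ for each $\bar y$ from $A$, that is, implies it or its negation.

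The subsequence in (b) and the type of an enumeration of $M$ in (c) are obtained by explicit constructions (diagonalization and a Henkin construction). We fix such constructions. They are absolute, and are Borel functions of the type of the enumerated input.

d. For every $\varphi(\bar x;\bar y)$ there are $K<\omega$ and a finite set $\Theta$ of formulas with the following property. Let $\bar a$ be a tuple and $X_0\subseteq X_1\subseteq\cdots$ a chain of sets. Call $j$ *exceptional* for $(\bar a,\varphi)$ if there are no $\theta\in\Theta$ and $\bar c$ from $X_j$ such that
$$\varphi(\bar a;\bar y)\leftrightarrow\theta(\bar y,\bar c)\quad\text{for all }\bar y\text{ from }X_{j+1}.$$
Then at most $K$ indices are exceptional.

**Proof (of clause (d)):** Let $R$ be Shelah's rank $R(-,\varphi,2)$, and let $K=R(\bar x=\bar x)<\omega$. We build a conjunction $\psi$ true of $\bar a$. At step $j$, add instances of $\varphi$ or $\neg\varphi$ over $X_{j+1}$ that are true of $\bar a$, for as long as this lowers $R(\psi)$. There are at most $K$ additions altogether.

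If nothing is added at step $j$, then $\psi$ is over $X_j$. Moreover, for $\bar y$ from $X_{j+1}$, $\varphi(\bar a;\bar y)$ holds iff $R(\psi\wedge\varphi(\bar x;\bar y))\ge R(\psi)$. This is expressed by one of finitely many formulas in $\bar y$ and the parameters of $\psi$. $\square$

We next describe the model that our sequences will represent.

**Definition 6:** a. A *frame* is a well-founded partial order, whose elements are called *nodes*. Each node $\sigma$ has a code $c(\sigma)\in2^\omega$, distinct nodes having distinct codes. Its set $s_\sigma$ of predecessors is countable and comes with an enumeration. It also has a sequence $(b^\sigma_k)$, specified in (e).

b. A set of nodes is *closed* if it is downward closed. The *blocks* are the nodes $\sigma,\tau$ and the finitely generated closed sets $s,t$, including $\emptyset$. We extend the order to blocks:
$$\sigma<t\iff\sigma\in t,\qquad t<\sigma\iff t\subseteq s_\sigma,\qquad s<t\iff s\subsetneq t.$$
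A *down-set* is a downward closed set of blocks.

In any well-founded order, the finitely generated downward closed sets are well-founded under inclusion. So the blocks are well-founded, and we may argue by induction on the down-set generated by finitely many blocks.

c. The block $\sigma$ has one *symbol* $a_\sigma$, and the block $t$ has the symbols $M_t=\{e_{t,i}:i<\omega\}$. Let $A_t$ be the set of symbols of blocks below $t$. The codes and enumerations induce an enumeration of the symbols below any block. For closed $W$, let $M_W$ be the union of the $M_t$ with $t\subseteq W$.

d. A *system* on a down-set $\mathcal D$ is an interpretation of its symbols in a model of $T$ such that:

1. For $t\in\mathcal D$, $M_t$ is the locally atomic model over $A_t$ given by 5(c). We write $q_t$ for the type of $M_t\cup A_t$.
2. For $\sigma\in\mathcal D$, $a_\sigma$ realizes the average of $(b^\sigma_k)$ over the symbols of all blocks of $\mathcal D$ that are not $\ge\sigma$.

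Note that $M_W$ is then a model, being a directed union of models.

e. $(b^\sigma_k)$ is a sequence of symbols from $M_{s_\sigma}$ which is convergent in the system on the blocks below $\sigma$. This makes sense by recursion, in view of the next claim.

**Claim 7:** a. Consider a system on $\mathcal D$, and let $t$ be a set all of whose lower blocks are in $\mathcal D$. If $\psi(\bar x,\bar d)$, with $\bar d$ from $A_t$, decides $\varphi(\bar x,\bar y)$ for all $\bar y$ from $A_t$, then it does so for all $\bar y$ from blocks of $\mathcal D$ that are not $\ge t$.

b. Every countable down-set carries a system, and its type is unique. We write $\mathfrak B\models\varphi(\bar y)$ if $\varphi(\bar y)$ holds in the systems containing $\bar y$.

c. If $\mathfrak B\models e_{s,i}=e_{t,j}$, then this element belongs to $M_{s\cap t}$.

**Proof:** We first prove a statement about removing a node.

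$(*)$ Let $\tau$ be maximal among the nodes in the down-set $\mathcal D_0$ generated by a tuple $\bar y$. A formula true of $\bar y$ remains true after suitably replacing $a_\tau$ by a symbol from $M_{s_\tau}$, and each symbol of a block $t\ni\tau$ by one from $M_{t\setminus\{\tau\}}$.

Observe that $(*)$ implies (a). Suppose that $\psi$ does not decide $\varphi(\bar x,\bar y)$. This is a first order property of $(\bar d,\bar y)$. Apply $(*)$ repeatedly to maximal nodes outside $t$. The tuple $\bar d$ is never changed, and the other symbols only move to lower blocks. By well-foundedness, the process ends with a counterexample $\bar y'$ from $A_t$. The same process, applied to an equation and to the nodes outside $s$, gives (c).

We prove $(*)$ by induction on $\mathcal D_0$. If no set in $\mathcal D_0$ contains $\tau$, replace $a_\tau$ by $b^\tau_k$ for a large $k$, using 6(d)(2).

Otherwise let $t\in\mathcal D_0$ be a maximal set containing $\tau$. It is a maximal block of $\mathcal D_0$. Write the formula as $\varphi(\bar c,\bar z)$, where $\bar c$ lists the symbols of the block $t$. Choose $\psi(\bar c,\bar d)\in q_t$ deciding $\varphi$ over $A_t$. By induction, $(*)$ holds for tuples from $\mathcal D_0\setminus\{t\}$, so the argument above shows that $\psi$ decides $\varphi(\bar x,\bar z)$. Thus
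$$\exists\bar x\,\psi(\bar x,\bar d)\ \wedge\ \forall\bar x\,(\psi(\bar x,\bar d)\to\varphi(\bar x,\bar z)).$$
Apply the induction hypothesis to this formula. The resulting tuple $\bar d'$ lies in the model $M_{t\setminus\{\tau\}}$, and we replace $\bar c$ by a solution of $\psi(\bar x,\bar d')$ in that model. This proves $(*)$.

Uniqueness in (b) follows by induction. A formula is reduced to formulas about lower tuples by 6(d)(2) if a maximal block is a node, and by (a) if it is a set.

For existence, add the blocks one at a time along a well-ordering that extends their order. A new node realizes its average over everything present, and a new set $t$ realizes $q_t$. We must check that 6(d)(2) persists for each earlier node $\tau$ which is not below the new block. Let $\bar y$ come from earlier blocks not $\ge\tau$.

If the new block is a node $\sigma$, then
$$\varphi(a_\tau,a_\sigma,\bar y)=\lim_k\lim_l\varphi(b^\tau_l,b^\sigma_k,\bar y)=\lim_l\lim_k\varphi(b^\tau_l,b^\sigma_k,\bar y)=\lim_l\varphi(b^\tau_l,a_\sigma,\bar y).$$

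If it is a set $t$ and $\bar c$ is from $M_t$, then (a) gives $\psi(\bar x,\bar d)$ such that
$$\varphi(z,\bar c,\bar y)\leftrightarrow\forall\bar x\,(\psi(\bar x,\bar d)\to\varphi(z,\bar x,\bar y))$$
for $z=a_\tau$ and for every $z=b^\tau_l$. The right side involves only earlier symbols, and $\bar d$ comes from blocks not $\ge\tau$. So 6(d)(2) for the right side gives it for the left side. $\square$

We now attach a sequence to each symbol. The values of all nodes, at all times, will be drawn from a single list.

**Definition 8:** a. A *request* is a triple $(u,h,\Phi)$. Here $u\in2^{<\omega}$, $h<\omega$, and $\Phi$ is a finite set of pairs $(\varphi(x,\bar y),\bar b)$, where $\bar b$ is a tuple of odd length with entries at most $h$.

An element $v$ of $\mathfrak A$ *meets it below $\ell$* if for each such pair and all $\bar y<\ell$, $\varphi(v,\bar y)$ has the majority value of the $\varphi(b_i,\bar y)$. The request is *legal* if for every $\ell$ some element meets it below $\ell$.

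b. List the legal requests as $(u_j,h_j,\Phi_j)$, $j<\omega$. Choose recursively $\ell_j>h_j,\ell_{j-1},v_{j-1}$, and then the least $v_j$ meeting the $j$-th request below $\ell_j$. From now on, "exceptional" refers to the chain $X_j=[0,\ell_j)$.

c. Suppose that each node $\sigma$ is given a function $g_\sigma\in\omega^\omega$ and a possibly empty set $E_\sigma\subseteq\omega$. We say that $\sigma$ is *special* at the times $n\in E_\sigma$. Define the *value* $y(n)$ of each symbol $y$ by recursion on blocks.

1. For a set $t$, substitute the values at $n$ for the symbols of $A_t$ in a fixed enumeration of $q_t$. Take the longest initial segment of length at most $n$ that has a solution in $\mathfrak A$. Its least solution gives the values $e_{t,i}(n)$, with value $0$ for symbols that do not occur.

2. If $n\in E_\sigma$, let $a_\sigma(n)=g_\sigma(n)$.

3. If $n\notin E_\sigma$, use a fixed list $\varphi_0,\varphi_1,\dots$ of all formulas $\varphi(x,\bar y)$. Let $m_l$ be the least bound in 5(b) for $\varphi_l$ and $(b^\sigma_i)$. For $k\le n$, consider the request with
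$$u=c(\sigma)\restriction n,\qquad\Phi=\{(\varphi_l,(b^\sigma_i(n))_{i\le2m_l}):l<k\},$$
where $h$ is the least bound for these entries and for the values at $n$ of the first $n$ symbols below $\sigma$. Take the largest $k$ for which it is legal. If this is the $j$-th request, let $a_\sigma(n)=v_j$, and call $j$ the *index* of $\sigma$ at $n$.

d. A down-set is *correct* if for every tuple $\bar y$ from it, $\mathfrak B\models\varphi(\bar y)$ implies $\mathfrak A\models\varphi(\bar y(n))$ for almost all $n$.

e. A node $\sigma$ is *faithful* if the following holds for every correct down-set containing all blocks below $\sigma$ but not $\sigma$. If $\bar y$ is from this down-set and $\mathfrak B\models\varphi(a_\sigma,\bar y)$, then $\varphi(g_\sigma(n),\bar y(n))$ for almost all $n\in E_\sigma$.

**Claim 9:** a. If the blocks below $t$ form a correct down-set, then each formula of $q_t$ holds of the values at almost all $n$.

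b. Suppose that the blocks below $\sigma$ form a correct down-set. Fix $l$ and $m\ge m_l$. For almost all $n\notin E_\sigma$, if $j$ is the index of $\sigma$ at $n$, then for all $\bar y<\ell_j$, $\varphi_l(v_j,\bar y)$ has the majority value of $\varphi_l(b^\sigma_i(n),\bar y)$ over $i\le2m$.

c. Let $\sigma_1,\dots,\sigma_p$ be distinct nodes, and let $\bar y$ come from blocks each of which is $\le$ one of them. For almost all $n$ at which none of the $\sigma_i$ is special, their indices are distinct. If $\sigma_i$ has the largest index $j$, then all symbols of $\bar y$ other than $a_{\sigma_i}$ have values below $\ell_j$.

d. If all nodes are faithful, then the set of all blocks is correct.

**Proof:** a. The solvability of a finite part of $q_t$ is a first order property of finitely many symbols of $A_t$, true in $\mathfrak B$.

b. Fix $k$. By 5(a), the legality of the request in 8(c)(3) is a single first order property of finitely many of the $b^\sigma_i(n)$. It is true in $\mathfrak B$, as the average is consistent. So it holds for almost all $n$. The statement that the majorities over $i\le2m_l$ and over $i\le2m$ agree for all $\bar y$ is also first order and true in $\mathfrak B$.

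c. The strings $c(\sigma_i)\restriction n$ are eventually distinct. If $j'<j$, then $v_{j'}<\ell_j$. For large $n$, a fixed symbol below a node of index $j'\le j$ has value at most $h_{j'}<\ell_j$.

d. Use induction on the down-set $\mathcal D_0$ generated by the tuple. By induction, removing any maximal block from $\mathcal D_0$ leaves a correct down-set.

Suppose that some maximal block is a set $t$, and that $\mathfrak B\models\varphi(\bar c,\bar z)$, where $\bar c$ lists the symbols of $t$. By 7(a), there is $\psi(\bar c,\bar d)\in q_t$ such that $\mathfrak B\models\forall\bar x(\psi(\bar x,\bar d)\to\varphi(\bar x,\bar z))$. This statement holds at almost all $n$ by induction, and so does $\psi(\bar c,\bar d)$ by (a).

Otherwise the maximal blocks are finitely many nodes. Faithfulness takes care of almost all times at which one of them is special. At any other large time $n$, let $\sigma$ be the one of largest index, and write the formula as $\varphi(a_\sigma,\bar z)$. By (b) and (c), its value at $n$ is the majority value of the $\varphi(b^\sigma_i(n),\bar z(n))$ over a fixed finite range of $i$. By induction, this is eventually the same majority computed in $\mathfrak B$. By 6(d)(2), that is the value of $\varphi(a_\sigma,\bar z)$. $\square$

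It remains to find, for an arbitrary $g$, a node that can faithfully follow $g$ on an infinite set. The point is that countably many nodes control the behavior of $g$ relative to all the others.

**Definition 10:** Identify $\omega^{<\omega}$ with $\omega$, and let $F_g=\{g\restriction m:m<\omega\}$. These sets are pairwise almost disjoint.

Suppose that we are given a frame whose set of blocks is correct, and $g\in\omega^\omega$. We build infinite sets $F_g=E^0\supseteq E^1\supseteq\cdots$, a countable set $Z\subseteq2^\omega$ and a countable closed set $W$ of nodes. The *blocks of $W$* are its nodes and its finitely generated closed subsets.

At each step we treat a formula $\varphi(x,\bar u;\bar z)$ and a tuple $\bar w$ of symbols from the blocks of the part of $W$ built so far, with $|\bar w|=|\bar u|$. A fixed bookkeeping ensures that every such pair is treated.

a. If $\bar z$ is empty, thin the current set so that $\varphi(g(n),\bar w(n))$ is constant on it.

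b. Otherwise, for each $n$, list the strings $u_j$ for the indices $j$ exceptional for $((g(n),\bar w(n)),\varphi)$, padded with zeros to elements of $2^\omega$. By 5(d), these lists have bounded length. Thin the current set so that the length is constant and each entry converges in $2^\omega$. Put the limits into $Z$. Whenever a limit is the code of a node, put that node and its predecessors into $W$.

The thinning is done by a fixed arithmetical rule. Finally, let $E\subseteq F_g$ be the diagonal set of the $E^i$. Let $p$ consist of the formulas $\varphi(x,\bar w)$, over the blocks of $W$, such that $\varphi(g(n),\bar w(n))$ holds for almost all $n\in E$. By correctness, $p$ is a complete type over the model $M_W$.

**Claim 11:** Let $g,Z,W,E,p$ be as above, and let $(b_k)$ be a convergent sequence in $M_W$ whose average over $M_W$ is $p$. Let $\mathcal D$ be a correct down-set, possibly in an end extension of the frame, containing the blocks of $W$. Assume that each node of $\mathcal D$ outside $W$ has its code outside $Z$ and is special at only finitely many $n\in E$. Then for every $\varphi$ and every $\bar y$ from $\mathcal D$, for almost all $n\in E$,
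$$\mathfrak A\models\varphi(g(n),\bar y(n))\iff\mathfrak B\models\varphi(b_k,\bar y)\text{ for almost all }k.$$

**Proof:** Call a block *outer* if it is not a block of $W$. Every block above an outer block is outer. We use induction on the down-set generated by the outer blocks of $\bar y$. If there are none, the claim is the definition of $p$. It suffices to prove the implication from right to left.

**Case I: some maximal outer block of $\bar y$ is a set $t$.** Write $\bar y=(\bar c,\bar z)$, where $\bar c$ lists the symbols of $t$. The $b_k$ and $\bar z$ come from blocks not $\ge t$. So by 7(a), a single $\psi(\bar c,\bar d)\in q_t$ decides $\varphi(b_k,\bar x,\bar z)$ for all $k$. Hence
$$\forall\bar x\,(\psi(\bar x,\bar d)\to\varphi(b_k,\bar x,\bar z))$$
holds for almost all $k$. By induction, it holds at almost all $n\in E$ with $g(n)$ in place of $b_k$. Since $\mathcal D$ is correct, $\psi(\bar c(n),\bar d(n))$ holds for almost all $n$, and we are done.

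**Case II: all maximal outer blocks of $\bar y$ are nodes.** Let $n\in E$ be large, so that none of these nodes is special at $n$. Let $\sigma$ be the one with the largest index $j$. Write the formula as $\varphi(x,\bar w;a_\sigma,\bar z)$, where $\bar w$ comes from the blocks of $W$ and $\bar z$ lists the remaining outer symbols. Put $\bar a=(g(n),\bar w(n))$.

We have $u_j=c(\sigma)\restriction n$ and $c(\sigma)\notin Z$. So by 10(b), $j$ is not exceptional for $(\bar a,\varphi)$ once $n$ is large. Thus there are $\theta\in\Theta$ and $\bar c<\ell_j$ such that
$$\varphi(\bar a;z,\bar z')\leftrightarrow\theta(z,\bar z',\bar c)\qquad\text{for all }z,\bar z'<\ell_{j+1}.$$

Fix $m$, independent of $n$, which is at least the bound of 5(b) for $(b^\sigma_i)$ and each of the finitely many formulas in $\Theta\cup\{\varphi\}$, with $z$ as the distinguished variable. By 9(c), the values $\bar z(n)$ and $b^\sigma_i(n)$ $(i\le2m)$ are below $\ell_j$. Also $v_j<\ell_{j+1}$. Using 9(b) for the middle step, we get
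$$\begin{aligned}\varphi(\bar a;v_j,\bar z(n))&\leftrightarrow\theta(v_j,\bar z(n),\bar c)\\&\leftrightarrow\operatorname{maj}_{i\le2m}\theta(b^\sigma_i(n),\bar z(n),\bar c)\\&\leftrightarrow\operatorname{maj}_{i\le2m}\varphi(\bar a;b^\sigma_i(n),\bar z(n)).\end{aligned}$$

The last expression is a fixed formula evaluated at $g(n)$ and a tuple to which the induction hypothesis applies. So for large $n\in E$ its value is
$$\lim_k\operatorname{maj}_{i\le2m}\varphi(b_k,\bar w;b^\sigma_i,\bar z)=\lim_k\varphi(b_k,\bar w;a_\sigma,\bar z).$$
The equality holds by 6(d)(2), since $b_k$, $\bar w$ and $\bar z$ come from blocks not $\ge\sigma$. There are only finitely many possibilities for $\sigma$, so the claim follows. $\square$

**Claim 12:** Suppose that all nodes are faithful, and that for every $g\in\omega^\omega$ there is a node $\sigma$ with $g_\sigma=g$ and $E_\sigma$ infinite. Call $e_{t,i}$ *canonical* if it is not equal in $\mathfrak B$ to any $e_{s,i'}$ with $s\subsetneq t$, or with $s=t$ and $i'<i$. Then the sequences of the canonical symbols form a Łoś MED family.

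**Proof:** By well-foundedness and 7(c), every symbol is equal in $\mathfrak B$ to exactly one canonical symbol. By 9(d), the family is a Łoś family whose members are pairwise eventually different, and the sequence of every symbol is eventually equal to a member. Finally, $g$ agrees with the sequence of $a_\sigma$ on $E_\sigma$. $\square$

**Proof of Theorem 2(a):** Define the nodes by recursion as the triples $\sigma=(s,(b_k),g)$, where $s$ is a *finite* closed set of nodes, $(b_k)$ is a convergent sequence of symbols of $M_s$, and $g\in\omega^\omega$. Let $s_\sigma=s$, $b^\sigma_k=b_k$ and $g_\sigma=g$. Let $c(\sigma)$ code this data, including the codes of the nodes of $s$.

By induction on the number of predecessors, the codes form a Borel set, and truth in $\mathfrak B$ is a Borel relation on symbols. Indeed, for finitely many blocks, truth is computed by the finite recursion in the uniqueness proof of 7(b).

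First let every $E_\sigma$ be empty, and call the resulting values *plain*. By 9(d), they are correct. Given $g$, apply Definition 10 to the plain values, obtaining $Z,W,E,p$.

By superstability, $p$ does not fork over $M_s$ for some finite closed $s\subseteq W$. Let $(b_k)$ be the convergent sequence in $M_s$ that 5(b) provides for $p\restriction M_s$. Its average over $M_W$ is finitely satisfiable in $M_s$, so it is the unique nonforking extension $p$. Take the first $s$, in the enumeration given by the construction, for which this average equals $p$. Put
$$\sigma_g=(s,(b_k),g),\qquad E_{\sigma_g}=E.$$
For all other nodes, $E_\sigma$ stays empty. Every step is explicit, so $g\mapsto(\sigma_g,E_{\sigma_g})$ is Borel.

Now recompute all values using these sets. We check that $\sigma_g$ is faithful. Let $\bar y$ come from blocks not $\ge\sigma_g$. Only finitely many nodes lie at or below these blocks. Each of them is special only within some $F_{g'}$ with $g'\ne g$, if at all. Hence for almost all $n\in E$ none of them is special, and $\bar y(n)$ is the plain value.

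By Claim 11, applied to the plain values and the set of all blocks, $\varphi(g(n),\bar y(n))$ eventually has on $E$ the value $\lim_k\varphi(b_k,\bar y)$. By 6(d)(2), this is the value of $\varphi(a_{\sigma_g},\bar y)$ in $\mathfrak B$, as required.

Claim 12 now gives a Łoś MED family. The canonical symbols form a Borel set, and the map sending them to their sequences is Borel and injective. So the family is Borel, by the Lusin–Suslin theorem. $\square$

Without superstability, a node may need infinitely many predecessors, and the comparison with plain values breaks down. We replace it by a transfinite recursion, in which each node carries a real that is too complicated to be recovered from the functions treated at earlier or equal stages.

**Proof of Theorem 2(b):** Write $L_\alpha[g]$ for the constructible hierarchy relative to $g$ and a real coding $\mathfrak A$. Let $\rho(g)$ be the least $\alpha$ such that $L_\alpha[g]$ satisfies $ZFC$ without the power set axiom. Let $r_g$ be the first real in $L[g]$ coding a well-ordering of type $\rho(g)$.

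We define one node $\sigma_g$ for each $g\in\omega^\omega$, by recursion on $\rho(g)$. Suppose that the nodes $\sigma_{g'}$ with $\rho(g')<\rho(g)$ form a frame whose set of blocks is correct. Apply Definition 10 to this frame and $g$, obtaining $Z,W,E,p$. Put
$$s_{\sigma_g}=W,\qquad g_{\sigma_g}=g,\qquad E_{\sigma_g}=E,$$
and let $(b^{\sigma_g}_k)$ be the convergent sequence that 5(b) provides for $p$. Let $c(\sigma_g)$ code $g$, $r_g$, $E$, the sequence $(b^{\sigma_g}_k)$ and the enumerated codes of the nodes of $W$.

We claim that $Z\subseteq L_{\rho(g)}[g]$. The codes of finitely many nodes determine the frame below them, its system and all its values. This recursion is absolute for transitive models of $ZFC$ without power set, by the uniqueness in 7(b). Each single step of Definition 10 is arithmetical in $g$, the current set $E^i$, the data of 8(b) and the sequences of finitely many symbols. By induction on the steps, all the $E^i$, all the limits and all the codes of nodes put into $W$ belong to $L_{\rho(g)}[g]$. This proves the claim. We do not assert that the whole construction, or $E$, belongs to this model.

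Now let $\sigma_{g'}$ be a node constructed at any stage, and suppose that $c(\sigma_{g'})\in Z$. Then $r_{g'}\in L_{\rho(g)}[g]$, so $\rho(g')<\rho(g)$. Thus $\sigma_{g'}$ was available when $g$ was treated, and it belongs to $W$. Moreover, for $g'\ne g$, the node $\sigma_{g'}$ is special only within $F_{g'}$, which is almost disjoint from $E$.

So Claim 11 applies to every correct down-set that contains the blocks below $\sigma_g$ but not $\sigma_g$. Together with 6(d)(2), it shows that $\sigma_g$ is faithful, both in every later frame of the recursion and in the final one. By 9(d) the recursion can be continued, and Claim 12 applies to the final frame. All choices were made by fixed rules, so the argument takes place in $ZF+DC$. $\square$
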